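\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{Moduli of bounded holomorphic functions\\
and disks through a boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korenblum and McCarthy showed that the unit sphere of $\C^d$, $d\geq 2$,
carries a continuous, non-negative, log-integrable function with a single
zero that majorizes the boundary modulus of no non-zero bounded holomorphic
function. We give a short proof that $\exp(-1/|\zeta-e_1|)$ is such a
function. The only tools are the Poisson integral and Jensen's inequality
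in one variable.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $B_d$ for the open unit ball of $\C^d$, $S_d$ for the unit sphere,
$\sigma_d$ for the rotation-invariant probability measure on $S_d$, and
$e_1$ for the point $(1,0,\dots,0)$. If $m$ belongs to the algebra
$H^\infty(B_d)$ of bounded holomorphic functions, then
$m^\star(\zeta)=\lim_{r\uparrow 1}m(r\zeta)$ exists for $\sigma_d$-almost
every $\zeta$. Given a bounded function $g\geq 0$ on the sphere, one would
like to know whether $|m^\star|=g$, or at least $|m^\star|\leq g$, for some
non-zero $m$ in $H^\infty(B_d)$.

In the disk, by Szeg\H{o}'s theorem \cite{sze21}, both are equivalent to
\begin{equation}\label{eq:sz}
\int_{S_d}\log g\,d\sigma_d>-\infty .
\end{equation}
In higher dimensions the modulus of a bounded holomorphic function must
also satisfy a semi-continuity condition; see Rudin \cite{rud86}.
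Korenblum and McCarthy \cite{km93} proved that, even for a continuous $g$
with just one zero, (\ref{eq:sz}) does not guarantee a non-zero solution
of $|m^\star|\leq g$. We prove their theorem in the following explicit form.

\medskip
\noindent{\bf Theorem \ref{thm:main}} {\it
Let $d\geq 2$, and define $g$ on $S_d$ by
$$
g(\zeta)=\exp\left(-\frac{1}{|\zeta-e_1|}\right),\qquad g(e_1)=0 .
$$
Then $g$ is continuous, is positive except at $e_1$, and satisfies
{\rm(\ref{eq:sz})}. If $m$ is in $H^\infty(B_d)$ and $|m^\star|\leq g$
almost everywhere, then $m\equiv 0$.}
\medskip

The argument in \cite{km93} is by duality. It rests on a theorem about the
common range of co-analytic Toeplitz operators, obtained through weighted
Bergman spaces, and it builds $g$ from an infinite series using estimates
of Drewnowski and Nawrocki \cite{naw89}. None of this is used here.

Our proof is a count of dimensions. The function $1/|\zeta-e_1|$ is
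integrable over the sphere, which has dimension at least three, but not
over a circle through $e_1$. So Szeg\H{o}'s condition holds on $S_d$ and
fails on the boundary of every disk cut from the ball by a complex line
through $e_1$. Hence $m$ vanishes on each of these disks, and they cover
the ball.

Applying one-variable theory to slices is a standard method \cite{rud80}.
In particular, logarithmic integrals over the slices through the origin
are known to be bounded for non-zero functions in the ball algebra (the
``slice condition'' in \cite{vas18}), and Jensen's inequality on those
slices is used in \cite{ahmr21}. Disks through a fixed boundary point
appear in work on holomorphic extension, for example \cite{bp21}.
The closest earlier work may be due to H.~Alexander. As we recall it, the
later paper \cite{km96} reports that he privately communicated a simple
explicit example for the theorem of \cite{km93}. We have not been able to
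check that report or to see his example. We therefore cannot compare his
argument with ours, and we claim no priority over it.

\section{Preliminary Lemmata}

Both lemmata are classical. A circle in $S_d$ is a null set, so we first
replace the almost everywhere inequality $|m^\star|\leq g$ by one that can
be restricted to any slice.

Let $P(z,\zeta)=(1-|z|^2)/|z-\zeta|^{2d}$ be the Poisson kernel for the
unit ball of $\R^{2d}$. If $h$ is continuous on $S_d$, then
$P[h](z)=\int_{S_d}P(z,\zeta)h(\zeta)\,d\sigma_d(\zeta)$ is the unique
harmonic function in $B_d$ that extends continuously to $\overline{B_d}$
with boundary values $h$ \cite[Chapter~1]{abr01}.

\begin{lemma}\label{lem:po}
Let $g$ be continuous on $S_d$, and let $m$ in $H^\infty(B_d)$ satisfy
$|m^\star|\leq g$ almost everywhere. Then $|m|\leq P[g]$ throughout $B_d$.
\end{lemma}

\begin{proof}
Holomorphic functions are harmonic, so for $z$ in $B_d$ and $0<r<1$,
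$$
m(rz)=\int_{S_d}P(z,\zeta)\,m(r\zeta)\,d\sigma_d(\zeta).
$$
Let $r\uparrow 1$. By bounded convergence and the positivity of $P$,
$$
|m(z)|=\left|\int_{S_d}P(z,\zeta)\,m^\star(\zeta)\,d\sigma_d(\zeta)\right|
\leq P[g](z).
$$
\end{proof}

The second lemma is a form of the easy half of Szeg\H{o}'s theorem.
We write $ds$ for arc length.

\begin{lemma}\label{lem:je}
Let $f$ be holomorphic in a disk $D\subset\C$, and suppose $|f|\leq u$,
where $u$ is continuous on $\overline D$. If
$\int_{\partial D}\log u\,ds=-\infty$, then $f\equiv 0$.
\end{lemma}

\begin{proof}
We may take $D$ to be the unit disk. If $f\not\equiv 0$, let $c\lambda^k$
be the first non-zero term of its Taylor series. Jensen's inequality for
$f(\lambda)/\lambda^k$ gives
$$
\log|c|+k\log r
\leq\frac{1}{2\pi}\int_0^{2\pi}\log|f(re^{i\theta})|\,d\theta
\leq\frac{1}{2\pi}\int_0^{2\pi}\log u(re^{i\theta})\,d\theta
$$
for $0<r<1$. As $\log u$ is bounded above, Fatou's lemma shows that the
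right-hand side tends to $-\infty$ when $r\uparrow 1$. The left-hand side
tends to $\log|c|$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $d\geq 2$, and define $g$ on $S_d$ by
$$
g(\zeta)=\exp\left(-\frac{1}{|\zeta-e_1|}\right),\qquad g(e_1)=0 .
$$
Then $g$ is continuous, is positive except at $e_1$, and satisfies
{\rm(\ref{eq:sz})}. If $m$ is in $H^\infty(B_d)$ and $|m^\star|\leq g$
almost everywhere, then $m\equiv 0$.
\end{theorem}

\begin{proof}
Continuity and positivity are clear. The cap $\{|\zeta-e_1|<1/t\}$ has
measure $O(t^{-(2d-1)})$, and $2d-1>1$, so
$$
-\int_{S_d}\log g\,d\sigma_d
=\int_0^\infty\sigma_d\{\zeta:|\zeta-e_1|<1/t\}\,dt<\infty .
$$

Suppose $|m^\star|\leq g$ almost everywhere. The function $u=P[g]$ is
continuous on $\overline{B_d}$ and equals $g$ on $S_d$, and $|m|\leq u$ by
Lemma~\ref{lem:po}. Let $a$ be any point of $B_d$. The complex line through
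$a$ and $e_1$, which we identify isometrically with $\C$, meets $B_d$ in a
disk $D$ containing $a$. Its boundary is a circle in $S_d$ through $e_1$,
of length $\ell>0$. Measure arc length $s$ along this circle from $e_1$.
A chord is no longer than its arc, so
$$
-\int_{\partial D}\log u\,ds=\int_{\partial D}\frac{ds}{|\zeta-e_1|}
\geq\int_0^{\ell}\frac{ds}{s}=\infty .
$$
By Lemma~\ref{lem:je}, $m$ vanishes on $D$. In particular $m(a)=0$.
\end{proof}

We close with two remarks, neither of which is needed for the theorem.

First, the function $g$ is $C^\infty$, and the exponent in its definition
cannot be lowered. The proof applies equally to
$g_\alpha(\zeta)=\exp(-|\zeta-e_1|^{-\alpha})$ for $1\leq\alpha<2d-1$.
If $0<\alpha<1$, however, then
$$
m(z)=\exp\left(-\frac{(1-z_1)^{-\alpha}}{\cos(\pi\alpha/2)}\right)
$$
is a non-zero function in $H^\infty(B_d)$ with $|m^\star|\leq g_\alpha$,
because $|\arg(1-z_1)|<\pi/2$ and $|1-z_1|\leq|z-e_1|$ in $B_d$.

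Second, the theorem of Korenblum and McCarthy remains true if
(\ref{eq:sz}) is replaced by $\int\Phi(1/g)\,d\sigma_d<\infty$, for any
homeomorphism $\Phi$ of $[0,\infty)$ onto itself, however fast it grows.
To see this, take a dense sequence $(a_j)$ in $B_d$, and let $C_j$ be the
circle in which the complex line through $a_j$ and $e_1$ meets $S_d$.
The set
$$
K=\bigcup_{j\geq 1}\{\zeta\in C_j:|\zeta-e_1|\leq 1/j\}
$$
is compact and null, so there are $\delta_n\downarrow 0$ with
$\sigma_d\{\zeta:\dist(\zeta,K)<\delta_n\}\leq 2^{-n}$. Then
$$
h(\zeta)=1+\sum_{n\geq 1}\max\bigl(0,\,1-\dist(\zeta,K)/\delta_n\bigr)
$$
is an integrable, continuous map of $S_d$ into $[1,\infty]$ that is
infinite exactly on $K$. With $g$ as in Theorem~\ref{thm:main}, put
$G=g+1/\Phi^{-1}(h)$, the second term being $0$ on $K$. The function $G$ is
continuous, vanishes only at $e_1$, and satisfies $\Phi(1/G)\leq h$ off $K$.
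As $G=g$ on $K$, we still have $\int_{C_j}\log G\,ds=-\infty$ for every
$j$. So if $m$ is in $H^\infty(B_d)$ and $|m^\star|\leq G$ almost
everywhere, the two lemmata give $m(a_j)=0$ for every $j$, and $m\equiv 0$.

\end{document}
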